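# A short proof of the Kenig–Zhao expansion at the boundary of a Dini domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kenig and Zhao proved that a harmonic function vanishing on an open piece of a $C^1$-Dini boundary equals, near each point of that piece, a nonzero homogeneous harmonic polynomial plus a controlled error. We give a short, self-contained proof, including the finiteness of the vanishing order and the gradient estimate. The main point is that the dyadic rescalings of the function satisfy a diagonal linear recursion with summable errors. The proof also gives uniform constants and a sharper gradient bound.

## 1. Introduction

Let $d\ge2$, and write $X=(x,x_d)$ and $B_r=B_r(0)$. Let $\theta$ be nondecreasing and positive on $(0,\infty)$, with $\theta(0)=0$ and $\int_0^1\theta(s)\frac{ds}s<\infty$. A *Dini domain* is locally of the form $\{x_d>\varphi(x)\}$, where $|\nabla\varphi(x)-\nabla\varphi(y)|\le\theta(|x-y|)$.

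**Theorem A** (Kenig–Zhao [KZ2, Theorem 1.1]). *Let $D$ be a Dini domain with $0\in\partial D$. Let $u$ be a non-trivial harmonic function in $D\cap B_{5R_0}$ that vanishes on $\partial D\cap B_{5R_0}$. For each $X_0\in\partial D\cap B_{R_0}$ there are $R>0$ and a unique expansion*
$$u(X_0+Y)=P(Y)+\psi(Y),\qquad |Y|<R,$$
*where $P\ne0$ is a homogeneous harmonic polynomial of degree $N$ and*
$$|\psi(Y)|\le C|Y|^N\tilde\theta(2|Y|),\qquad |\nabla\psi(Y)|\le C|Y|^{N-1}\mathring\theta(2|Y|).$$
*The degree $N$ is the limit, as $r\to0$, of the modified frequency $N_{X_0}(r)$ of [KZ1].*

The two moduli, which tend to zero with $r$, are
$$\tilde\theta(r)=\theta(4r)+\int_0^{4r}\frac{\theta(s)}s\,ds+r\int_{4r<s<2R}\frac{\theta(s)}{s^2}\,ds,$$
$$\mathring\theta(r)=\tilde\theta(3r)+\theta(4r)+\int_0^{4r}\frac{\theta(s)+\theta^\sharp(s)}s\,ds,$$
where $\theta^\sharp(t)=\sup_{t\le s\le R}(t/s)^\beta\theta(s)$ for a fixed $\beta\in(0,1)$. The frequency is recalled in Section 7. As is implicit in [KZ2], $D\cap B_{5R_0}$ is connected. The statement in [KZ2] also assumes a bound on $N_0(4R_0)$, which we do not need.

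### Previous work

Interior expansions go back to Bers [B] and Han [H]. Finiteness of the vanishing order on Dini boundaries is due to Adolfsson–Escauriaza [AE] and Kukavica–Nyström [KN].

The proof in [KZ2] starts from the variable-coefficient monotonicity formula and blow-up analysis of [KZ1]. It flattens the boundary, reflects, and expands a Newtonian potential. A separate integral inequality shows that $P\neq0$, and the gradient bounds come from Dong–Escauriaza–Kim [DEK]. I know of no other proof of the full statement.

There are several related later results.

- Kriventsov and Li [KL] use Green's function expansions at conical points. They assume a Hölder rate of approach to the cone and a finite vanishing order.
- Payne and Zhao [PZ] use potential expansions for Dirichlet eigenfunctions.
- Jiang–Wang [JW] and Wang–Zhu [WZ] prove quantitative uniqueness of tangent maps for Dini coefficients under a doubling hypothesis. They use harmonic approximation and the $C^1$ theory for such coefficients.

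### What is new

We describe the domain by a defining function, so that rotations cost nothing. Let $\delta=\delta(d)>0$ be small. Assume that $D=\{X\in B_1:F(X)>0\}$, where $F\in C^1(B_1)$ and
$$F(0)=0,\quad \nabla F(0)=e_d,\quad |\nabla F(X)-\nabla F(Y)|\le\theta(|X-Y|),\quad \int_0^2\theta(s)\frac{ds}s\le\delta. \tag{1}$$
Write $\|\cdot\|$ for the norm of $L^2(B_1)$, and put
$$\omega(r)=r+\int_0^1\min\Big(1,\frac rs\Big)\theta(s)\frac{ds}s .$$
This function is continuous and increasing, and $\omega(0+)=0$. Also $\omega(Ar)\le A\omega(r)$ for $A\ge1$, and $\theta(r)\le2\omega(r)$ for $r\le\frac12$.

**Theorem 1.** *Assume (1). Let $u\in C(\overline{B_1})$ be harmonic in $D$, zero in $B_1\setminus D$, and not identically zero. Then there is a homogeneous harmonic polynomial $P\neq0$ of some degree $N\ge1$, odd in $x_d$, such that*
$$|u(X)-P(X)|+|X|\,|\nabla u(X)-\nabla P(X)|\le C\|u\|\,|X|^N\omega(|X|) \tag{2}$$
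*for all $X\in D\cap B_{1/128}$. The constant $C$ depends only on $d$, $N$ and $\theta$.*

Section 7 deduces all of Theorem A. Theorem 1 is slightly stronger in three ways:

- The radius does not depend on $u$.
- The constant depends on $u$ only through $N$ and $\|u\|$.
- The gradient has the same modulus as the function. For $\theta(s)\approx s$ this is $r\log(1/r)$, whereas $\mathring\theta(r)\gtrsim r^\beta$.

The main contribution is the proof. Put $u_k(X)=u(2^{-k}X)$. We show that $\|u_{k+1}\|/\|u_k\|$ has a positive limit, and that $u_{k+1}=Tu_k$ up to summable relative errors, where $T$ is diagonal with nonzero eigenvalues $2^{-n}$. Solving this recursion gives the integer $N$, the polynomial $P\ne0$ and the rate together.

There is no flattening, variable-coefficient equation, potential theory or compactness argument. We use only textbook facts about harmonic and Sobolev functions, and no result from the papers above.

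Several ideas are borrowed. The shifted centres in Section 3 come from [KN]. Proving monotonicity with a homogeneous competitor is the cone comparison of minimal surface theory, also used by Weiss for free boundaries. Section 5 is an argument of Poincaré–Perron and Levinson type for difference equations. Harmonic approximation with Dini-summable projection errors appears in [JW]. Estimates like Lemma 2 are classical (see Widman [W]); we include a proof by one explicit barrier.

In Sections 2–4, constants depend only on $d$.

## 2. A gradient bound

By (1), $\theta(1)\le2\delta$, so $\partial_dF\ge\frac12$ and $\partial D\cap B_1=\{F=0\}$. Moreover,
$$|F(Z+Y)-F(Z)-\nabla F(Z)\cdot Y|\le|Y|\theta(|Y|),\qquad |F(X)-x_d|\le|X|\theta(|X|). \tag{3}$$

**Lemma 2.** *Let $r\le\frac14$, and let $w\in C(\overline D\cap B_{4r})$ be harmonic in $D\cap B_{4r}$. Suppose that $w=G$ on $\partial D\cap B_{4r}$, where $G\in C^1(B_{4r})$, $\nabla G(0)=0$, and $\nabla G$ has a nondecreasing modulus of continuity $\tau$. Then*
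$$\sup_{D\cap B_r}|\nabla w|\le CA,\qquad A:=\frac1r\sup_{D\cap B_{4r}}|w|+\int_0^{4r}\tau(s)\frac{ds}s .$$

*Proof.* We may assume $0<A<\infty$. After multiplying $w,G,\tau$ by a constant, we may assume $A=\delta$. Then
$$\sigma(s):=2\theta(s)+\tau(s)+\delta s/r\quad\text{satisfies}\quad\int_0^{4r}\sigma(s)\frac{ds}s\le7\delta .$$

Fix $X\in D\cap B_r$ and a nearest point $Z\in\partial D$. Then $t:=|X-Z|<r$ and $|Z|<2r$. On $\Omega=(D-Z)\cap B_{2r}$ consider the harmonic function
$$W(Y)=w(Z+Y)-w(Z)-\nabla G(Z)\cdot Y .$$
If $Z+Y\in\partial D$, then $|W(Y)|\le|Y|\tau(|Y|)$. Since $|\nabla G(Z)|\le\tau(2r)\le2\int_0^{4r}\tau(s)\frac{ds}s$, we also have $|W|\le4r\delta$ throughout $\overline\Omega$. Using the latter bound where $|Y|=2r$, we obtain
$$|W(Y)|\le|Y|\sigma(|Y|)\quad\text{on }\partial\Omega .$$

Let $\nu=\nabla F(Z)/|\nabla F(Z)|$. By (3), the negative part of $Y\cdot\nu$ satisfies $(Y\cdot\nu)_-\le2|Y|\theta(|Y|)$ on $\overline\Omega$. In particular, $\overline\Omega$ lies in the cone $\{Y\cdot\nu\ge-|Y|/4\}$. On this cone,
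$$|Y+\nu|^2\ge1-\tfrac12|Y|+|Y|^2,\qquad 1-(Y\cdot\nu)_-\le|Y+\nu|\le1+|Y| .$$
Hence the superharmonic function $K(Y)=1-|Y+\nu|^{-d}$ is bounded on the cone and satisfies there
$$-C_0(Y\cdot\nu)_-\le K(Y)\le C_0|Y|,\qquad K(Y)\ge\tfrac13\ \text{ if }|Y|\ge1 .$$

Define
$$b(Y)=\int_0^{2r}K(Y/s)\,\sigma(2s)\,ds .$$
This function is continuous on $\overline\Omega$ and superharmonic in $\Omega$, and $b(Y)\le7C_0\delta|Y|$. The interval $|Y|/2\le s\le|Y|$ contributes at least $\frac16|Y|\sigma(|Y|)$ to the integral. The rest contributes at least $-7C_0\delta(Y\cdot\nu)_-\ge-7C_0\delta|Y|\sigma(|Y|)$. Taking $7C_0\delta\le\frac1{12}$, we get
$$|Y|\sigma(|Y|)\le12\,b(Y)\le|Y|\quad\text{on }\overline\Omega .$$

The maximum principle now gives $|W(Y)|\le12\,b(Y)\le|Y|$ in $\Omega$. In particular $|W|\le2t$ on the ball $B_t(X-Z)\subset\Omega$. The interior gradient estimate yields $|\nabla w(X)|\le 2d+2\delta=CA$. ∎

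From now on $u$ is as in Theorem 1. Since $|u|$ is subharmonic in $B_1$, we have $\sup_{B_{4r}}|u|\le C\|u(8r\,\cdot)\|$ for $r\le\frac18$. Lemma 2 with $G=0$ therefore shows that $u$ is Lipschitz in $B_{1/8}$, and that
$$\operatorname{Lip}(u_k;B_2)\le C\|u_{k-4}\|\qquad(k\ge4). \tag{4}$$

## 3. The growth ratio converges

**Lemma 3.** *The ratio $\|u_{k+1}\|/\|u_k\|$ converges to some $\lambda\in(0,\infty)$.*

*Proof.* **Star-shapedness.** For $r\le1$, put $a=2r\theta(r)$ and $Z=ae_d\in D$. If $X\in B_r$ and $F(X)=0$, then (3) gives
$$(X-Z)\cdot\nabla F(X)\le|X|\theta(|X|)-a/2<0 .$$
So, within $B_r$, a ray from $Z$ that leaves $D$ never returns. The case $r=1$ shows that $D$ is connected. By analyticity, $u$ is nonconstant on every ball in $D$. In particular $\|u_k\|>0$.

**Convexity.** Now let $r\le\frac18$. For $0<t<r-a$, put $S_t=\partial B_t(Z)$ and
$$H(t)=\int_{S_t}u^2,\qquad E(t)=\int_{B_t(Z)}|\nabla u|^2,\qquad \gamma(t)=\frac{tE(t)}{H(t)} .$$
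These functions are positive (for $H$, use the maximum principle) and locally Lipschitz.

A continuous $W^{1,2}$ function $\zeta$ that vanishes outside $D\cap B_t(Z)$ belongs to $W_0^{1,2}(D\cap B_t(Z))$, so $\int\nabla u\cdot\nabla\zeta=0$. Taking $\zeta$ to be $u$ times a radial cutoff gives $E=\int_{S_t}u\,\partial_tu$ for a.e. $t$, where $\partial_t$ is the radial derivative about $Z$. Therefore
$$\frac{tH'}H=d-1+2\gamma,\qquad \frac{\gamma^2H}{t^2}=\frac{E^2}H\le\int_{S_t}(\partial_tu)^2 .$$

Fix such a $t$. Extend $u|_{S_t}$ to $B_t(Z)$ homogeneously of degree $\gamma=\gamma(t)$ about $Z$. By star-shapedness the extension vanishes outside $D$. Its difference from $u$ is thus an admissible $\zeta$, so its energy is at least $E$. Computing that energy gives
$$E\le\frac t{2\gamma+d-2}\int_{S_t}\Big(\frac{\gamma^2u^2}{t^2}+|\nabla_{\rm tan}u|^2\Big)\le\frac{tE'}{2\gamma+d-2}.$$
Hence $t\gamma'/\gamma=1+tE'/E-tH'/H\ge0$. So $\gamma$ is nondecreasing, and $\log H$ is convex in $\log t$. By Hölder's inequality, so is $\log J$, where
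$$J(t)=\int_{B_t(Z)}u^2=t\int_0^1H(st)\,ds .$$

**Recentring.** Let $n(r)=\log\big(\int_{B_r}u^2\big/\int_{B_{r/2}}u^2\big)\ge0$. Take $t_1=\frac r4-a$, $t_2=\frac r2+a$ and $t_3=r-a$. Then
$$B_{t_1}(Z)\subset B_{r/4},\qquad B_{r/2}\subset B_{t_2}(Z),\qquad B_{t_3}(Z)\subset B_r .$$
These inclusions and convexity give
$$n(r/2)\le\log\frac{J(t_2)}{J(t_1)}\le\frac{\log(t_2/t_1)}{\log(t_3/t_2)}\,\log\frac{J(t_3)}{J(t_2)}\le(1+C\theta(r))\,n(r).$$
Thus $n(2^{-k})\big/\prod_{j<k}(1+C\theta(2^{-j}))$ is nonnegative and nonincreasing for $k\ge3$, the product being taken over $j\geq 0$. The product converges by the Dini condition, so $n(2^{-k})$ has a finite limit. Finally, $\|u_{k+1}\|^2/\|u_k\|^2=2^de^{-n(2^{-k})}$. ∎

## 4. The recursion

Let $\chi$ be the indicator function of $\{x_d>0\}$. For $n\ge1$, let $V_n\subset L^2(B_1)$ consist of the functions $\chi p$, where $p$ is a homogeneous harmonic polynomial of degree $n$ that is odd in $x_d$. These spaces are mutually orthogonal, because $\int_{B_1}\chi pq=\frac12\int_{B_1}pq$ for odd $p,q$. Define
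$$T=2^{-n}\ \text{ on }V_n,\qquad T=0\ \text{ on }\Big(\bigoplus_nV_n\Big)^\perp .$$
If $h$ is bounded, harmonic in $B_1$ and odd in $x_d$, its expansion in homogeneous harmonic polynomials shows that
$$T(\chi h)=(\chi h)(\cdot/2). \tag{5}$$
Put $\varepsilon_k=2\theta(2^{1-k})$. The Dini condition says that $\sum\varepsilon_k<\infty$.

**Lemma 4.** *For each $k\ge4$ there is a bounded harmonic function $h_k$ in $B_1$, odd in $x_d$, such that*
$$\sup_{B_1}|u_k-\chi h_k|\le C\varepsilon_k\|u_{k-4}\|. \tag{6}$$
*Consequently,*
$$\|u_{k+1}-Tu_k\|\le C\varepsilon_k\|u_{k-4}\|. \tag{7}$$

*Proof.* Write $\varepsilon=\varepsilon_k$ and $L=\operatorname{Lip}(u_k;B_2)$. By (3), within $B_2$ the function $u_k$ is harmonic where $x_d>\varepsilon$ and zero where $x_d\le-\varepsilon$. Hence $|u_k|\le\varepsilon L$ on $\overline{B_1}\cap\{x_d\le0\}$.

Let $h_k$ be the harmonic function in $B_1$ with boundary values $u_k(x,x_d)-u_k(x,-x_d)$. It is odd, and $|h_k-u_k|\le\varepsilon L$ on the boundary of the upper half-ball $B_1^+$.

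The function $h_k-u_k(\cdot+\varepsilon e_d)$ is harmonic in $B_1^+$. It is bounded by $2\varepsilon L$ on $\partial B_1^+$, hence also inside. So $|u_k-\chi h_k|\le3\varepsilon L$ in $B_1$, and (4) gives (6).

With $w=u_k-\chi h_k$, identity (5) gives $u_{k+1}-Tu_k=w(\cdot/2)-Tw$. Since $\|T\|\le1$, (7) follows. ∎

## 5. Solving the recursion

Normalize $\|u\|=1$. From now on $C$ may depend on $d$, $N$ and $\theta$, while $O(\cdot)$ may depend on $u$. By Lemma 3 and (7),
$$\|u_{k+1}-Tu_k\|=O(\varepsilon_k)\|u_k\| .$$

**The degree.** Split each $f\in L^2(B_1)$ orthogonally as $f^++f^0+f^-$, according to whether the eigenvalue of $T$ is greater than, equal to, or less than $\lambda$. The eigenvalues accumulate only at $0$, and $\lambda>0$. So there are $\lambda_-<\lambda<\lambda_+$ with
$$\|u_{k+1}^+\|\ge\lambda_+\|u_k^+\|-O(\varepsilon_k)\|u_k\|,\qquad \|u_{k+1}^-\|\le\lambda_-\|u_k^-\|+O(\varepsilon_k)\|u_k\| .$$
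Let $\alpha_\pm=\limsup_k\|u_k^\pm\|/\|u_k\|\in[0,1]$. Dividing by $\|u_k\|$ and using Lemma 3, we get
$$\lambda\alpha_+\ge\lambda_+\alpha_+,\qquad \lambda\alpha_-\le\lambda_-\alpha_- .$$
Hence $\alpha_\pm=0$, and $\|u_k^0\|/\|u_k\|\to1$. In particular $\lambda$ is an eigenvalue of $T$, so $\lambda=2^{-N}$ for an integer $N\ge1$.

**The polynomial.** Put $v_k=2^{Nk}u_k$ and $\eta_k=\|v_{k+1}-2^NTv_k\|$. The eigenvalues of $2^NT$ other than $1$ are at least $2$ or at most $\frac12$. Therefore
$$\|v_{k+1}^0-v_k^0\|\le\eta_k,\qquad \|v_k^+\|\le\|v_{k+1}^+\|+\eta_k,\qquad \|v_{k+1}^-\|\le\tfrac12\|v_k^-\|+\eta_k . \tag{8}$$
For large $k$ we have $\eta_k=O(\varepsilon_k)\|v_k^0\|$, so $\|v_{k+1}^0\|/\|v_k^0\|=1+O(\varepsilon_k)$. Since $\sum\varepsilon_k<\infty$, the norms $\|v_k^0\|$ have a finite, *nonzero* limit. It follows that $\sum\eta_k<\infty$, so $(v_k^0)$ is a Cauchy sequence in $V_N$. As $\alpha_\pm=0$, we conclude that
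$$v_k\to\chi P\in V_N\setminus\{0\}\quad\text{in }L^2(B_1).$$

**The rate.** Sum the first two inequalities of (8) from $k$ to infinity, using $v_j^+\to0$. Iterate the third from $4$ to $k$. This gives
$$\|v_k-\chi P\|\le2^{4-k}\|v_4\|+2\sum_{j\ge4}\min(1,2^{j-k})\,\eta_j\qquad(k\ge4). \tag{9}$$

We already know that $M=\sup_{k\ge0}\|v_k\|$ is finite. To bound it uniformly, note that $\eta_j\le C\varepsilon_j\|v_{j-4}\|$ by (7), and that trivially $\|v_j\|\le2^{(N+d/2)j}$. Using (9) at $k$ and at $4$, we find
$$M\le C+C_1\sum_{j\ge4}\varepsilon_j\|v_{j-4}\| .$$
Choose $m=m(d,N,\theta)$ with $C_1\sum_{j>m}\varepsilon_j\le\frac12$, and use the trivial bound for $j\le m$. Then $M\le C+M/2$, so $M\le C$.

Thus $\|P\|\le C$ and $\eta_j\le C\varepsilon_j$. Compare the $j$-th term of (9) with the integral defining $\omega(2^{-k})$, restricted to $[2^{1-j},2^{2-j}]$. We obtain
$$\|v_k-\chi P\|\le C\omega(2^{-k})\qquad(k\ge4). \tag{10}$$

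## 6. Proof of Theorem 1

**The function.** The function $2^{Nk}h_k-P$ is harmonic and odd. By (6) and (10), its $L^2(B_1)$ norm is at most $C\omega(2^{-k})$. The mean value property gives the same bound pointwise in $B_{1/2}$. Using (6) again, we get $|v_k-\chi P|\le C\omega(2^{-k})$ in $B_{1/2}$. After rescaling,
$$|u-\chi P|\le Cr^N\omega(r)\quad\text{in }B_r,\qquad r\le\tfrac1{32}.$$
Since $P$ is odd, $P=x_dQ$ for a homogeneous polynomial $Q$ of degree $N-1$, whose coefficients are bounded by $C$. In $D\cap B_r$ we have $x_d\ge-r\theta(r)$, so $|P-\chi P|\le Cr^N\theta(r)$ there. Hence
$$\sup_{D\cap B_r}|u-P|\le Cr^N\omega(r),\qquad r\le\tfrac1{32}. \tag{11}$$

**The gradient.** Let $r\le\frac1{128}$ and $g=F-x_d$. On $\partial D\cap B_{4r}$ both $u$ and $F$ vanish, so the harmonic function $u-P$ equals $G:=gQ$ there.

In $B_{4r}$ we have $|g|\le4r\theta(4r)$ and $|\nabla g|\le\theta(4r)$, and $\nabla g$ has modulus of continuity $\theta$. So $\nabla G=Q\nabla g+g\nabla Q$ vanishes at $0$ and has modulus of continuity
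$$\tau(s)=Cr^{N-1}\big(\theta(s)+\theta(4r)\,s/r\big).$$
Since $\int_0^{4r}\tau(s)\frac{ds}s\le Cr^{N-1}\omega(r)$, Lemma 2 and (11) give
$$\sup_{D\cap B_r}|\nabla(u-P)|\le Cr^{N-1}\omega(r).$$
Letting $r\downarrow|X|$ here and in (11) proves (2). ∎

## 7. Deduction of Theorem A

**Normalization.** Choose $\rho\le R_0$ such that $\int_0^{2\rho}\theta(s)\frac{ds}s\le\delta$ and such that, in $B_\rho(X_0)$, the domain is $\{F_0>0\}$ with $F_0=x_d-\varphi(x)$. Let $O$ be a rotation taking $e_d$ to the inner normal at $X_0$. Since $|\nabla F_0|\ge1$, the function
$$F(X)=\frac{F_0(X_0+\rho OX)}{\rho\,|\nabla F_0(X_0)|}$$
satisfies (1) with modulus $\theta(\rho\,\cdot)$. The function $u(X_0+\rho OX)$, extended by zero, is not identically zero by analyticity. So Theorem 1 applies to it.

We take $R=\rho/256$. When $D$ is a graph domain in $B_{5R_0}$, as in [KZ1], this radius depends only on $d$, $\theta$ and $R_0$.

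**The moduli.** For $r=|Y|<R$, let $\mu(r)=\int_0^{2R}\min(1,r/s)\theta(s)\frac{ds}s$. Since $\theta>0$, we have $\mu(r)\ge cr$ with $c=c(\theta,R)>0$. Hence the modulus supplied by Theorem 1 satisfies
$$\frac r\rho+\int_0^\rho\min\Big(1,\frac rs\Big)\theta(s)\frac{ds}s\le\mu(r)+\frac{r}{R}\le C(\theta,R)\,\mu(r).$$
Splitting the integral at $4t$ shows that $\mu(r)\le\tilde\theta(t)$ whenever $t\ge r$. In particular,
$$\mu(r)\le\tilde\theta(2r),\qquad \mu(r)\le\tilde\theta(6r)\le\mathring\theta(2r).$$
This gives both error bounds in $D\cap B_R(X_0)$. They extend to the boundary by continuity, since (2), applied at each boundary point, shows that $\nabla u$ has a limit there.

**Uniqueness.** Suppose $u(X_0+Y)=P_1(Y)+o(|Y|^{N_1})$ in $D$, with $P_1\ne0$ a homogeneous polynomial of degree $N_1$. On the open tangent half-space we then have both $r^{-N_1}u(X_0+rY)\to P_1(Y)$ and $r^{-N}u(X_0+rY)\to P(Y)$. This forces $N_1=N$ and $P_1=P$.

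**The frequency.** The definition in [KZ1] uses
$$\Psi(X)=X_0+X+3|X|\hat\theta(|X|)e_d,\qquad \hat\theta(r)=\frac1{\log^22}\int_r^{2r}\!\!\int_t^{2t}\theta(s)\frac{ds}s\frac{dt}t .$$
With $U=u\circ\Psi$ and $\mathcal A=(\det\Psi')(\Psi')^{-1}(\Psi')^{-T}$, it reads
$$N_{X_0}(r)=\exp\Big(C\int_0^r\theta(s)\frac{ds}s\Big)\,\frac{r\int_{B_r}\mathcal A\nabla U\cdot\nabla U}{\int_{\partial B_r}|X|^{-2}(\mathcal AX\cdot X)\,U^2}.$$
Since $\hat\theta(r)+r|\hat\theta'(r)|\le C\theta(4r)$, both $\Psi'$ and $\mathcal A$ tend to the identity at $0$.

By (2), the functions $r^{-N}U(r\,\cdot)$ and their gradients are uniformly bounded on $\overline{B_1}$ for small $r$. They converge to $P$ and $\nabla P$ on the inner side of the tangent plane, and to $0$ on the outer side. Dominated convergence, the oddness of $P$, and Green's formula give
$$\lim_{r\to0}N_{X_0}(r)=\frac{\int_{B_1}|\nabla P|^2}{\int_{\partial B_1}P^2}=N .$$
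This proves Theorem A. ∎

**Remark (the whole ball).** Kenig and Zhao note that the expansion also holds outside $D$ if $u$ is extended by odd reflection in the graph. This too follows from (2).

In the setting (1), the boundary near $0$ is a graph $x_d=\phi(x)$ with $\phi(0)=0$ and $|\nabla\phi(x)|\le2\theta(2|x|)$. For $X\in B_{1/256}$ below the graph, put $X^*=(x,2\phi(x)-x_d)$ and $u(X)=-u(X^*)$. Then $|X^*|\le2|X|$. Since $P$ is odd,
$$(u-P)(X)=-(u-P)(X^*)+\big[P(X-2\phi(x)e_d)-P(X)\big].$$
With $\|u\|=1$, the bracket is bounded by $C|X|^N\theta(2|X|)$ and its gradient by $C|X|^{N-1}\theta(2|X|)$. So (2) holds throughout $B_{1/256}$, which corresponds to $B_R(X_0)$.
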